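# A Short Proof of the Competitive Ratio of Threshold Policies for the Online Unit-density Knapsack Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A threshold policy for the online unit-density knapsack problem draws one random number in advance and packs each item that is at least that large and still fits. Ma, Simchi-Levi, and Zhao proved that the best such policy has competitive ratio approximately 0.4324 against the optimal integer packing, and 3/7 against the optimal fractional packing.

We give a short, self-contained proof of both results, for the same distributions and with the exact constants. We study the packed load as a function of the threshold and locate the last threshold at which it falls below a suitable level. One lemma about this threshold serves both benchmarks. The 0.4324 guarantee then reduces to comparing two integrals of $1/t$. The argument covers a whole family of optimal distributions, including one that mixes the greedy policy with a threshold whose reciprocal is uniform.

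## 1. Introduction

A supplier with a fixed stock receives orders one at a time. Each order must be filled completely or declined on the spot, and the supplier wants to sell as much as possible. A natural rule is to announce a minimum order size and serve qualifying orders while stock permits. The difficulty is that sales are not monotone in this minimum.

**Example 1 (Minimum Order Size).** The stock is 1 and the orders have sizes $(0.3,0.8,0.9)$. A minimum of at most $0.3$ sells only $0.3$, because the first order blocks the others. A minimum in $(0.3,0.8]$ sells $0.8$, one in $(0.8,0.9]$ sells $0.9$, and a larger one sells nothing.

### 1.1. Threshold Policies and Summary of Results

Ma, Simchi-Levi, and Zhao (2025), henceforth MSZ, determined how to randomize the minimum, or *threshold*, optimally. Their main result, Theorem 3 of their paper, is a guarantee of approximately 0.4324 relative to the optimal integer packing. We reprove it together with their other three single-knapsack theorems, keeping their numbering (Table 1).

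**Table 1.** Optimal competitive ratios of threshold policies.

| Benchmark | Ratio | Guarantee | Tightness |
|---|---|---|---|
| Fractional packing | $3/7$ | Theorem 1 | Theorem 2 |
| Integer packing | $\approx 0.4324$ | Theorem 3 | Theorem 4 |

MSZ prove the two guarantees by separate case analyses. For the main theorem they partition the items and distinguish four cases. They then eliminate four variables in turn by partial differentiation, treating the two pieces of the distribution separately and checking one sign numerically.

Here both guarantees follow from one combinatorial lemma and one averaging step. The proof of the main theorem needs no multivariable minimization, no numerical estimate, and no case distinction on the sizes of the items. It also applies to a wider class of distributions.

### 1.2. Related Works

The online knapsack problem goes back to Marchetti-Spaccamela and Vercellis (1995). Even with unit densities, deterministic algorithms have no positive guarantee. Unrestricted randomized algorithms have optimal ratio $1/2$ (Böckenhauer et al. 2014, Han et al. 2015). Cygan et al. (2016) and Bienkowski et al. (2020) treat many identical knapsacks, and Böckenhauer et al. (2024) use a random threshold when items may be packed repeatedly.

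The closest work is MSZ, first circulated in 2019, which contains the only earlier proofs of Theorems 1–4 that we know. The following ingredients are theirs:

- the distributions in Definitions 1 and 2, and the bounding curves in (1) and (5);
- the use of the smallest item that the greedy policy misses, and of the threshold as a lower bound on the load;
- the observation that an optimum containing a large blocked item must give up a small one;
- the hard instances and their probabilities.

Our contribution is the analysis. This consists of the choice of the level $r$ and the threshold $p$ in Lemma 1, the decomposition in Lemma 2, and the integral comparison that completes Theorem 3. We also verify each hard distribution by a single identity. The multi-knapsack results of MSZ are outside our scope.

**Roadmap.** Section 2.1 proves the two lemmas. Section 2.2 treats the fractional benchmark and Section 2.3 the integer benchmark, each followed by its tightness proof. Section 3 concludes.

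## 2. Single Knapsack

The knapsack has capacity 1, and an instance is a nonempty finite sequence of items with sizes in $(0,1]$. Let $\mathsf{OPT}$ be the largest total size of a subset that fits. Let $\mathsf{OPT}^+$ be the smaller of 1 and the total size of all items. Thus $\mathsf{OPT}\le\mathsf{OPT}^+\le1$.

For $\tau\in[0,1]$, the policy $\mathsf{THR}(\tau)$ packs an arriving item exactly when it has size at least $\tau$ and fits. Write $A(\tau)$ for its final load. We call $\mathsf{THR}(0)$ *Greedy*, put $g=A(0)$, and let $b$ be the largest item size. Three facts are immediate.

- **(A1)** If $\tau\le b$, then some item is packed, so $A(\tau)\ge\tau$.
- **(A2)** If $\mathsf{THR}(\tau)$ misses an item of size $s\ge\tau$, then $A(\tau)+s>1$.
- **(A3)** $A$ is a left-continuous step function, since it depends only on which items have size at least $\tau$.

A randomized threshold policy draws $\tau$ from a cumulative distribution function (CDF) $F$ on $[0,1]$ and earns $\mathsf{ALG}=\mathbb E[A(\tau)]$. We write
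$$f(x)=F(x)-F(0)=\Pr(0<\tau\le x).$$

### 2.1. Techniques for Bounding the Load

We compare $A$ with a baseline that equals $g$ at threshold 0, equals a level $r$ on $(0,r]$, and vanishes afterwards. If $A$ ever drops below the baseline, the last place where it does so also yields an upper bound on $\mathsf{OPT}$.

**Lemma 1.** *Suppose Greedy misses an item. Then there is $r\in(0,b]$ with $g+r\ge1$ such that one of the following holds.*

*(i) $A\ge r$ on $(0,r]$.*

*(ii) $r\ge1/2$, and for some $p\in(0,1-r]$,*
$$A\ge p\ \text{ on }(0,p],\qquad A\ge r\ \text{ on }(p,r],\qquad \mathsf{OPT}\le g+b-p.$$

*Proof.* Let $G$ be the set packed by Greedy and let $m$ be the smallest size of an item outside $G$. By (A2), $m>1-g$. Let $r$ be the point of $[1-g,m]$ nearest to $1/2$.

Suppose (i) fails. By (A3) there is a largest $p\in(0,r]$ with $A(p)<r$, and then $A\ge r$ on $(p,r]$. Let $P$ be the set packed by $\mathsf{THR}(p)$, which is nonempty by (A1).

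Since $A(p)<m$, every item of $P$ is smaller than $m$, so $P\subseteq G$. In particular, $\mathsf{THR}(p)$ misses an item of size $m\ge p$, and (A2) gives
$$1<A(p)+m<2m.$$
Hence $m>1/2$ and $r=\max\{1-g,1/2\}$. It follows that
$$p\le A(p)\le\min\{g,r\}=1-r\le 1/2 .$$

Fix an item of $P$. Its size lies in $[p,1/2]$. A threshold $\tau\le p$ either packs this item or, by (A2), has load above $1/2$. Either way, $A(\tau)\ge p$.

Finally, a feasible set has at most one item outside $G$, because $m>1/2$. If it has none, its size is at most $g\le g+b-p$. If it has one, it omits an item of $P$, because $A(p)+m>1$. Its size is then at most $(g-p)+b$. ∎

In Example 1, alternative (ii) holds with $g=p=0.3$, $r=0.7$ and $b=0.9$, and the bound on $\mathsf{OPT}$ is exact.

We next average over the threshold. For a target ratio $c\in(0,1/2)$, put
$$a=1-c,\qquad k=1-2c,\qquad\text{so that } a-k=c.$$
The following condition makes the baseline worth at least $c$:
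$$F(0)=a,\qquad f(x)\ge a-\frac kx\quad\text{for }0<x\le1. \tag{1}$$

**Lemma 2.** *Let $F$ satisfy (1). On every instance, either $\mathsf{ALG}\ge c\,\mathsf{OPT}^+$, or there are $r,p$ as in Lemma 1(ii) with*
$$\mathsf{ALG}\ \ge\ B-(1-2p)f(p)+\int_{(r,b]}t\,dF(t),\qquad\text{where } B:=ag+rf(r)\ge c(g+r). \tag{2}$$

*Proof.* If Greedy packs everything, then $\mathsf{ALG}\ge ag\ge c\,\mathsf{OPT}^+$. Otherwise take $r$ from Lemma 1. The expected value of the baseline is $B$. By (1) and $g+r\ge1$,
$$B\ge a(g+r)-k\ge c(g+r)\ge c.$$
Under (i), $\mathsf{ALG}\ge B\ge c\,\mathsf{OPT}^+$. Under (ii), $A$ can fall below the baseline only on $(0,p]$, and there by at most $r-p\le1-2p$. On $(r,b]$ the baseline is zero, while $A(t)\ge t$ by (A1). This gives (2). ∎

We call the last two terms of the bound (2) the *loss* and the *gain*. It remains to pay for the loss.

### 2.2. The 3/7 Guarantee Relative to the Fractional Packing

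In this subsection $c=3/7$, so $a=4/7$ and $k=1/7$.

**Definition 1 (MSZ).** Let $F_1(x)=\dfrac{4/7-x}{1-2x}$ for $0\le x\le3/7$, and $F_1(x)=1$ for $x>3/7$.

**Theorem 1.** *If $\tau$ is drawn from $F_1$, then $\mathsf{ALG}\ge\frac37\,\mathsf{OPT}^+$ on every instance.*

*Proof.* Here $f(x)$ follows the increasing curve $kx/(1-2x)$ until it reaches $c$ at $x=3/7$, and stays at $c$ afterwards. Condition (1) holds for $x>3/7$ because $c=a-k$. It holds for $x\le3/7$ because $a=4k$ and
$$\frac1x+\frac{x}{1-2x}=4+\frac{(1-3x)^2}{x(1-2x)}\ \ge\ 4\qquad(0<x<1/2). \tag{3}$$
By Lemma 2 we may assume (2). The loss is at most $kp$. Since $r\ge1/2$ we have $f(r)=c$. Together with $g\ge1-r\ge p$, this gives
$$B=c(g+r)+kg\ge c+kp.$$
Therefore $\mathsf{ALG}\ge c\ge c\,\mathsf{OPT}^+$. ∎

#### 2.2.1. Tightness of the 3/7 guarantee.

A random instance that is hard for every fixed threshold bounds the ratio of every randomized threshold policy, by averaging over $\tau$ (Yao 1977). The constructions of MSZ reach the bounds in a limit, which we make explicit through a parameter $\varepsilon$.

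**Theorem 2.** *For every $\varepsilon\in(0,1/3)$ there is a random instance with $\mathsf{OPT}^+=1$ such that $\mathbb E[A(\tau)]\le\frac37+\varepsilon$ for each fixed $\tau\in[0,1]$. Hence no threshold distribution improves on Theorem 1.*

*Proof.* Fix $\tau$, and let $\chi(x)$ equal 1 if $\tau\le x$ and 0 otherwise.

For $x\in(\varepsilon,1]$, let $I_x$ consist of $\lfloor(1-x)/\varepsilon\rfloor+1$ items of size $\varepsilon$, followed by one of size $x$. The small items have total size in $(1-x,1-x+\varepsilon]$, so they fit together and block the last item. On $I_x$ we therefore have $\mathsf{OPT}^+=1$ and
$$A(\tau)\le u(x)+\varepsilon,\qquad u(x):=x\chi(x)+(1-2x)\chi(\varepsilon). \tag{4}$$
On the instance $(1/3,\,2/3+\varepsilon)$ we have $\mathsf{OPT}^+=1$ and $A(\tau)\le\frac13(2-\chi(1/3))+\varepsilon$.

Choose this instance, $I_{1/3}$ and $I_1$ with probabilities $3/7$, $3/7$ and $1/7$. The expected load is at most
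$$\tfrac17\Big[\big(2-\chi(\tfrac13)\big)+\big(\chi(\tfrac13)+\chi(\varepsilon)\big)+\big(1-\chi(\varepsilon)\big)\Big]+\varepsilon=\tfrac37+\varepsilon. \qquad ∎$$

### 2.3. The 0.4324 Guarantee Relative to the Integer Packing

For $0<x<1/2$, let
$$h(x)=\frac1x+\frac{-\ln(1-x)}{1-2x}.$$
The second term is a power series with nonnegative coefficients, so $h$ is strictly convex. It tends to infinity at both endpoints, and hence has a unique minimizer $q$. From now on,
$$\lambda=h(q),\qquad c=\frac{\lambda-1}{2\lambda-1},\qquad\text{so that}\quad k=\frac1{2\lambda-1},\quad a=k\lambda.$$
These are the constants of MSZ, who define $c$ by the equation $(1-2c)h(q)=1-c$. Their values are $q\approx0.3185$, $\lambda\approx4.196$ and $c\approx0.4324$. By (3) and $-\ln(1-x)\ge x$, we have $\lambda\ge4$. In particular, $2k\le c$.

**Definition 2 (MSZ).** Let $F_2=a+f$, where
$$f(x)=\frac{-k\ln(1-x)}{1-2x}\quad(0\le x\le q),\qquad f(x)=a-\frac kx\quad(q<x\le1).$$

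On $(0,1/2)$, the first expression exceeds the second by $k(h(x)-\lambda)\ge0$, with equality at $q$. Both are increasing, $f(0)=0$, and $f(1)=c$. Thus $F_2$ is a CDF that satisfies (1), and also
$$(1-2x)f(x)\le-k\ln(1-x)\ \text{ on }[0,\tfrac12],\qquad f(x)=a-\frac kx\ \text{ on }[\tfrac12,1]. \tag{5}$$
The main theorem needs nothing else about the distribution.

**Theorem 3.** *If $\tau$ is drawn from $F_2$, or from any CDF satisfying (1) and (5), then $\mathsf{ALG}\ge c\,\mathsf{OPT}$ on every instance.*

*Proof.* By Lemma 2 we may assume (2). By (5) and $r\le1-p$, the loss satisfies
$$(1-2p)f(p)\ \le\ \int_{1-p}^{1}\frac kt\,dt\ \le\ \int_r^{r+p}\frac kt\,dt .$$
Above $r\ge1/2$ the threshold has density $k/t^2$, so the gain equals $\int_r^b (k/t)\,dt$.

The two integrals start at the same point, and their common integrand is at most $2k\le c$. Hence the loss exceeds the gain by at most $c\max\{0,\,r+p-b\}$. Therefore
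$$\mathsf{ALG}\ \ge\ c(g+r)-c\max\{0,\,r+p-b\}\ =\ c\min\{g+r,\ g+b-p\}\ \ge\ c\,\mathsf{OPT}.$$
The last step uses $\mathsf{OPT}\le1\le g+r$ and the bound on $\mathsf{OPT}$ in Lemma 1(ii). ∎

**Corollary 1.** *Run Greedy with probability $1-c$, and otherwise draw $1/\tau$ uniformly from $[1,\lambda]$. This policy also satisfies $\mathsf{ALG}\ge c\,\mathsf{OPT}$ on every instance.*

*Proof.* For this policy $f(x)=\max\{0,\,a-k/x\}$. It satisfies (1), and it satisfies (5) because $h\ge\lambda\ge2$. ∎

#### 2.3.1. Tightness of the 0.4324 guarantee.

**Theorem 4.** *For every $\varepsilon\in(0,q)$ there is a random instance with $\mathsf{OPT}\ge1-\varepsilon$ such that $\mathbb E[A(\tau)]\le c+\varepsilon$ for each fixed $\tau\in[0,1]$. Hence no threshold distribution improves on Theorem 3.*

*Proof.* By (3),
$$h(x)=4+\frac{(1-3x)^2}{x(1-2x)}+\frac{-\ln(1-x)-x}{1-2x}.$$
On $[1/3,1/2)$ both numerators are nonnegative and increasing, and both denominators are positive and decreasing. So $q\le1/3$. Since $\lambda\ge4$, the number
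$$w=(1-2q)(\lambda-1)-1$$
is nonnegative.

Keep $\chi$, $I_x$ and $u$ from the proof of Theorem 2. Discarding one small item shows that $\mathsf{OPT}\ge1-\varepsilon$ on $I_x$.

Put $n=\lceil q/\varepsilon\rceil$. Let $J$ consist of an item of size $q$, followed by items of sizes $1-q+jq/n$ for $j=1,\dots,n$. Here $\mathsf{OPT}=1$, and no two items fit together. The load is $q$ if $\tau\le q$, and at most $\max\{1-q,\tau\}+\varepsilon$ otherwise. So on $J$,
$$A(\tau)\le v+\varepsilon,\qquad v:=1-(1-2q)\chi(q)-\int_{1-q}^1\chi(x)\,dx.$$

Give weight 1 to $J$, weight $(1-2q)/q$ to $I_q$, and weight $w$ to $I_1$. In addition, spread weight with density $1/x$ over the instances $I_x$ with $1-q\le x\le1$. The total weight is
$$1+(1-2q)\lambda+w=(1-2q)(2\lambda-1).$$
In the weighted sum of $v$ and the terms $u(x)$ from (4), every occurrence of $\chi$ cancels:
$$\begin{aligned}
&v+\frac{1-2q}{q}\,u(q)+\int_{1-q}^1\frac{u(x)}x\,dx+w\,u(1)\\
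&\qquad=1+\chi(\varepsilon)\Big[\frac{(1-2q)^2}{q}-\ln(1-q)-2q\Big]+w\big(1-\chi(\varepsilon)\big)\\
&\qquad=1+w=(1-2q)(\lambda-1).
\end{aligned}$$
Here we used that the bracket equals $(1-2q)\lambda-2+2q=w$. After normalizing the weights, the expected load is at most $\frac{\lambda-1}{2\lambda-1}+\varepsilon=c+\varepsilon$. ∎

## 3. Conclusion

Both optimal guarantees for threshold policies follow from examining the last threshold at which the load falls below a baseline. Against the fractional packing, the loss at small thresholds is paid from slack in the baseline. Against the integer packing, it is paid by the gain at large thresholds, and any unpaid part is matched by a decrease in the optimum.

The two constants arise from the same formula. Each equals $(\lambda-1)/(2\lambda-1)$, where $\lambda$ is the minimum of $1/x+\ell(x)/(1-2x)$ on $(0,1/2)$. The fractional benchmark corresponds to $\ell(x)=x$, and the integer benchmark to $\ell(x)=-\ln(1-x)$.
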